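\documentclass[a4paper, 12pt]{article}
\usepackage{enumerate, theorem}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[height=22.5cm, width=15cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Cy}{\mathcal{C}_{n}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\parag}[1]{\paragraph{\textsc{#1.}} }
\newcommand{\fin}{\hfill$\blacksquare$}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{On additive holomorphic maps on cycle spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parag{Abstract} Let $U$ be an open set in a complex projective manifold $X$ and let $\Cy(U)$ be its Barlet space of compact $n$-cycles. Assume that each point and each $n$-cycle of $U$ lies on an $n$-dimensional complete intersection contained in $U$. This holds for $U=X$ and for the complement of any algebraic set of codimension $>n$. We prove that every additive holomorphic map from $\Cy(U)$ to a commutative complex Lie group is obtained by integrating a closed $(2n+1)$-form on $U$. The proof shows that such a map satisfies all the differential equations of the trace functions, and recovers the form with Cayley's operator. As a first corollary we determine the image of the Andreotti--Norguet transform, on cycles of all degrees, for the classical open sets of projective space. As a second one, Walker's Abel--Jacobi map is universal, in every codimension, among the homomorphisms which are morphisms on the Chow varieties.

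\tableofcontents

\section{Introduction}

Let $U$ be a complex manifold and let $\Cy(U)$ be the Barlet space of its compact effective $n$-cycles. A class $\psi\in H^{n}(U,\Omega^{n})$ gives the holomorphic function
$$T(\psi)(Z):=\int_{Z}\psi$$
on $\Cy(U)$. The map $T$ is the Andreotti--Norguet transform [A-N.67], and we call its values trace functions. Our purpose is to decide which holomorphic functions on the cycle space, and more generally which holomorphic maps to a commutative group, come from integration.

For $U=\C$ and $n=0$, Barlet [B.19] characterizes the trace functions by an explicit second order system. For $n>0$, range theorems are known for linear cycles ([G-H], [F]), for hyperplane sections [H-P] and for divisors [B-S-O]. The kernel of $T$ was studied in [A-N.71], [B.74] and [O]. In these range theorems the cycles are parametrized by an explicit manifold. For arbitrary degree and codimension the cycle space is singular and has many components, and I know of no earlier description of the image.

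Written in terms of the roots, Barlet's system says that a function is a sum over the points of the cycle. This condition makes sense on any cycle space: a map $\Phi$ is additive when $\Phi(Z+Z')=\Phi(Z)+\Phi(Z')$. Our main result (theorem \ref{main}) is that nothing else is needed. If $U$ is an open set of a projective manifold $X$ containing enough complete intersections, then {\bf every} additive holomorphic map from $\Cy(U)$ to a commutative complex Lie group satisfies
$$\Phi(Z_{1})-\Phi(Z_{0})=\exp\int_{\Gamma}\eta .$$
Here $\Gamma$ is the chain swept out by a path of cycles from $Z_{0}$ to $Z_{1}$, and $\eta$ is a fixed closed $(2n+1)$-form on $U$. Its class is unique up to a class on $X$.

When the group is $\C$, this solves the range problem in the classical cases. For the complement in $\PP^{N}$ of a complete intersection of codimension $n+1$, and for the tube around an $n$-plane, the image of $T$ is exactly the space of additive holomorphic functions (corollary \ref{range} and proposition \ref{tube}). Theorem \ref{aeppli} treats the complement of any algebraic set of codimension $>n$ in any $X$.

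When $U=X$ and the group is an abelian variety, we get the universal property of the algebraic intermediate Jacobian. The Abel--Jacobi map is known to be universal for divisors, for zero-cycles, and in codimension $2$ by a theorem of Murre [M] which rests on the Merkurjev--Suslin theorem. In general it must be replaced by a lift along an isogeny, due to Walker ([W], [O-S]). We prove that Walker's map is universal, in {\bf all} codimensions, among the homomorphisms which are morphisms on the Chow varieties (theorem \ref{universal}). The questions of Murre and Suzuki (see [S], and [H] for recent work) concern the a priori larger class of homomorphisms which are morphisms on smooth parameter spaces. We do not answer them in that form: our proof uses the Zariski tangent spaces at the singular points of the Chow varieties.

The proof has three steps. We first show that a differential operator which kills all local trace functions kills every additive map. Next, Cayley's operator shows that each residue class is a derivative of a family of complete intersections. So $\Phi$ defines a linear form on residue classes. Finally we turn this linear form into a germ along each complete intersection, and we glue these germs. Several ingredients are classical. The use of local cohomology for tangent vectors to cycles is due to Barlet [B.80a], Ang\'eniol [An] and Green--Griffiths [G-G], and the last authors also use Puiseux arcs. The expansion in lemma \ref{monomials} is that of the Fantappi\`e--Martineau transform. The gluing is modelled on the inversion of the Radon transform in [G-H].

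\section{The problem}

\subsection{Additive maps and abelian integrals}

\parag{Notations}
\begin{itemize}
\item $X$ is a connected complex projective manifold of dimension $N=n+p$, with $n\geq0$ and $p\geq1$. We fix a very ample $\mathcal{O}(1)$ and put $E_{d}:=H^{0}(X,\mathcal{O}(d))$. We let $U\subset X$ be a non empty open set for the usual topology.
\item A {\bf cycle} is a compact effective $n$-cycle. A {\bf family} is a holomorphic map $s\mapsto Z_{s}$ from a manifold to the cycle space.
\item If the zero set of $f=(f_{1},\dots,f_{p})\in E_{d}^{p}$ has dimension $n$, we write $Z(f)$ for the corresponding cycle and for its support, and call it a {\bf complete intersection}. The $f$ with $Z(f)\subset U$ form an open set $S_{d}\subset E_{d}^{p}$, and $f\mapsto Z(f)$ is a family.
\item $G$ is a commutative complex Lie group with Lie algebra $\mathfrak{g}$. Up to a constant, a holomorphic map to $G$ lifts locally to $\mathfrak{g}$. So its derivatives of positive order are well defined in $\mathfrak{g}$.
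\item $\K$ is the complex $\Omega^{n+1}\to\dots\to\Omega^{N}$, with $\Omega^{a}$ in degree $a$. Its hypercohomology is computed by the smooth forms in $F^{n+1}$, that is, the sums of forms of types $(a,b)$ with $a\geq n+1$. We put
$$H(V):=\HH^{2n+1}(V,\K).$$
So $H(X)=F^{n+1}H^{2n+1}(X,\C)$. Each $\eta\in H(V)$ has a leading term $\eta^{n+1,n}$ in $H^{n}(V,\Omega^{n+1})$. The cohomology of a compact set is the limit over its neighbourhoods.
\end{itemize}

We use three theorems of Barlet.
\begin{enumerate}[(C1)]
\item $\Cy(X)$ is the disjoint union of the reduced Chow varieties of $X$, embedded by the Chow form $Z\mapsto R_{Z}$. The space $\Cy(U)$ is open in it, and addition is holomorphic [B.75].
\item For $V$ open and $\psi\in H^{n}(V,\Omega^{n})$, the function $T(\psi)$ is holomorphic on $\Cy(V)$ ([B.80a], [B-V]).
\item The support of a cycle has a basis of $n$-complete neighbourhoods [B.80b]. On these, coherent cohomology vanishes in degrees $>n$ [A-G].
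\end{enumerate}

For a family over $S$ with graph $\mathcal{Z}\subset S\times V$ and a smooth form $\varphi$ on $V$, put $T(\varphi):=pr_{1*}([\mathcal{Z}]\wedge pr_{2}^{*}\varphi)$. This operation lowers the type by $(n,n)$ and commutes with $\partial$ and $\bar\partial$. So $\eta\in H(V)$ gives a closed holomorphic $1$-form $T(\eta)=T(\eta^{n+1,n})$ on $S$. Its integral on a path is the integral of $\eta$ on the chain swept out by the cycles.

\begin{defn}
A holomorphic map $\Phi:\Cy(U)\to G$ is {\bf additive} if $\Phi(Z+Z')=\Phi(Z)+\Phi(Z')$ for all $Z,Z'$. It is an {\bf abelian integral} of $\eta\in H(U)\otimes\mathfrak{g}$ if $d\Phi=T(\eta)$ on every family of cycles of $U$.
\end{defn}

\begin{lemma}\label{easy}
Let $V$ be open with $H^{j}(V,\Omega^{a})=0$ for all $a$ and all $j>n$. If $\eta\in H(V)$ vanishes in $H^{2n+1}(V,\C)$, there is $\psi\in H^{n}(V,\Omega^{n})$ with $d\psi=\eta^{n+1,n}$. Then $T(\eta)=dT(\psi)$ on every family.
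\end{lemma}

\parag{Proof} Write $\eta=d\varphi$. If the component of $\varphi$ of lowest holomorphic degree has type $(a,2n-a)$ with $a<n$, it is $\bar\partial$-closed, hence $\bar\partial$-exact. We remove it by adding a $d$-exact form to $\varphi$. So we may assume $\varphi\in F^{n}$. Then $\psi:=\varphi^{n,n}$ is $\bar\partial$-closed and $\eta^{n+1,n}=\partial\psi+\bar\partial\varphi^{n+1,n-1}$.\fin

\parag{Remark} We have $H^{2n+1}(|Z|,\C)=0$ for a cycle $Z$. So by (C3) the lemma applies to any $\eta$ on a suitable neighbourhood of $|Z|$. By (C2), the local primitives of $T(\eta)$ are therefore holomorphic on the cycle space, also at its singular points.

\begin{defn}
The open set $U$ is {\bf admissible} if each point of $U$, and the support of each cycle of $U$, is contained in a complete intersection which lies in $U$.
\end{defn}

\parag{Examples}
\begin{enumerate}
\item Let $Y\subset X$ be closed, with zero Hausdorff measure in real dimension $2p$. For instance $Y$ may be empty, or algebraic of codimension $>n$. Then $X\setminus Y$ is admissible. Indeed, let $A$ be a point or the support of a cycle, disjoint from $Y$. For $d$ large, the space $E\subset E_{d}$ of sections vanishing on $A$ has no other base point. The pairs $(x,f)\in Y\times E^{p}$ with $f(x)=0$ form a vector bundle of corank $p$ over $Y$, so their image in $E^{p}$ has measure zero. Almost every $f\in E^{p}$ then gives the required complete intersection.
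\item Let $f\in E_{d}^{p}$ and $t\in E_{d}^{n+1}$ have no common zero. Then the set $U=\{\max_{i}|f_{i}|<\varepsilon\Vert t\Vert\}$ is admissible. A point $x\in U$ lies on the complete intersection $f_{i}=f_{i}(x)\langle t,t(x)\rangle/\Vert t(x)\Vert^{2}$. The image of a cycle of $U$ by $(t,f_{i})$ is a hypersurface $F_{i}=0$ of $\PP^{n+1}$, and suitable powers of the $F_{i}(t,f_{i})$ define a complete intersection in $U$ containing this cycle. So each complete intersection has a basis of admissible neighbourhoods.
\item For $X=\PP^{N}$ and $p=1$, every open set which is a union of hypersurfaces is admissible.
\end{enumerate}

\subsection{Residue classes}

We recall the residue formalism; see [An] and [B.80a]. For $A\subset X$ algebraic of pure dimension $n$, let
$$L^{q}(A):=H^{p}_{A}(X,\Omega^{q})$$
be the algebraic local cohomology. It is the space of sections of the sheaf $\mathcal{H}^{p}_{A}(\Omega^{q})$, and $L^{q}(A)\subset L^{q}(A')$ for $A\subset A'$. A class $\delta\in L^{q}(A)$ has an image in $H^{p}_{c}(V,\Omega^{q})$ for each open $V\supset A$. This gives a pairing $\langle\delta,\varphi\rangle$ with the germs $\varphi\in H^{n}(A,\Omega^{N-q})$. We normalize the pairings so that the formulas below hold without constants, and so that $\langle\delta,d\psi\rangle=\langle d\delta,\psi\rangle$ for $q=p-1$. For $\eta\in H(A)$ we write $\langle\delta,\eta\rangle$ for $\langle\delta,\eta^{n+1,n}\rangle$.
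\begin{enumerate}[(R1)]
\item The complement $W$ of $Z=Z(f)$ is covered by the $p$ affine sets $\{f_{i}\neq0\}$. Let $X_{f}$ be their intersection. Both algebraically and analytically, $H^{j}(W,\Omega^{q})$ vanishes for $j\geq p$, and $H^{p-1}(W,\Omega^{q})$ is the quotient of $\Omega^{q}(X_{f})$ by the \v{C}ech coboundaries. So a regular form $\gamma$ on $X_{f}$ has a {\bf residue class} $[\gamma]\in L^{q}(Z)$. It is zero if $\gamma$ can be written without one of the $f_{i}$ in the denominator. By the exact sequence of local cohomology, the residue classes of $(p-1)$-forms make up the space
$$L_{0}(Z):=\ker\big(L^{p-1}(Z)\to H^{p}(X,\Omega^{p-1})\big).$$
\item A cycle $Z$ has a fundamental class $c(Z)\in L^{p}(|Z|)$, with $\langle c(Z),\psi\rangle=\int_{Z}\psi$. Locally on $X$, $c(Z(f))$ is the residue class of $\frac{df_{1}}{f_{1}}\wedge\dots\wedge\frac{df_{p}}{f_{p}}$.
\item If a class is given locally on $X$ by fractions depending holomorphically on $f$, its pairing with a fixed $\varphi\in H^{n}(V,\Omega^{N-q})$ is holomorphic in $f$ as long as $Z(f)\subset V$. The derivatives are computed by differentiating the fractions.
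\item For a family $(Z_{s})$ over a disc, let $\delta\in L^{p-1}(|Z_{0}|)$ be the value at $s=0$ of the coefficient of $ds$ in the fundamental class of the graph. Then $T(\varphi)=\langle\delta,\varphi\rangle\,ds$ at $s=0$, for all $\varphi\in H^{n}(|Z_{0}|,\Omega^{n+1})$. We call $\delta$ the {\bf tangent class} of the family.
\end{enumerate}

\section{Differential operators and additive maps}

In this section $U$ is arbitrary, and $\Phi:\Cy(U)\to G$ is additive and holomorphic.

\subsection{Operators which kill the local traces}

\begin{defn}
An {\bf operator} is a finite sum $D$ of expressions $P(\partial/\partial s)_{\vert s=0}$. Each one is attached to a family $(Z_{s})$ of cycles of $U$, defined near $0$ in some $\C^{r}$, and each $P$ is a polynomial without constant term. Let $A$ be the support of a cycle of $U$. We say that $D$ is {\bf carried by $A$} if $A$ contains all the $|Z_{0}|$.
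\end{defn}

Such an operator can be applied to $\Phi$, and to $T(\psi)$ for any germ $\psi\in H^{n}(A,\Omega^{n})$.

\begin{prop}\label{kill}
If $D$ is carried by $A$ and $D\,T(\psi)=0$ for all $\psi\in H^{n}(A,\Omega^{n})$, then $D\Phi=0$.
\end{prop}

We need the following classical form of the theorem on symmetric functions.

\begin{lemma}\label{newton}
Near a cycle $Z_{0}\neq0$, the affine Chow coordinates are polynomials in functions $T(\psi)$ with $\psi\in H^{n}(|Z_{0}|,\Omega^{n})$.
\end{lemma}

\parag{Proof} Let $k$ be the degree of $Z_{0}$. Let $t=(t_{0},\dots,t_{n})\in E_{1}^{n+1}$ have no zero on $|Z_{0}|$ and let $u\in E_{1}$. For $Z$ near $Z_{0}$, the map $t:Z\to\PP^{n}$ is finite of degree $k$. The trace of $u^{m}$ is a homogeneous polynomial $N_{m}$ of degree $m$ in $t$.

Let $\omega$ be the Fubini--Study form of $\PP^{n}$. The form
$$\psi_{m}:=u^{m}\,\bar t_{0}^{\,m}\,\Vert t\Vert^{-2m}\,t^{*}\omega^{n}$$
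is locally a holomorphic multiple of the pull-back of an $(n,n)$-form of $\PP^{n}$, so it is $\bar\partial$-closed. By orthogonality of the monomials, there are constants $c_{m}>0$ with
$$T(\psi_{m})(Z)=c_{m}N_{m}(1,0,\dots,0)=c_{m}\sum_{x}(u/t_{0})(x)^{m}.$$
Here $x$ runs over the $k$ points of $Z\cdot\{t_{1}=\dots=t_{n}=0\}$. By Newton's formulas,
$$\frac{R_{Z}(u,t_{1},\dots,t_{n})}{R_{Z}(t_{0},t_{1},\dots,t_{n})}=\prod_{x}(u/t_{0})(x)$$
is a polynomial in $T(\psi_{1}),\dots,T(\psi_{k})$.

For general $u_{0},\dots,u_{n}$ we may replace the $t_{i}$ by the $u_{i}$ one at a time. So $R_{Z}(u_{0},\dots,u_{n})/R_{Z}(t)$ is a product of such ratios. The affine Chow coordinates are linear combinations of these functions.\fin

\parag{Proof of the proposition \ref{kill}} A homogeneous polynomial of degree $m\geq1$ is a sum of $m$-th powers of linear forms. So there are finitely many families $(Z_{j,\tau})$ over a disc, with $|Z_{j,0}|\subset A$, and integers $m_{j}\geq1$, such that
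$$D=\sum_{j}\frac{1}{(m_{j}-1)!}\Big(\frac{d}{d\tau}\Big)^{m_{j}}_{\vert\tau=0},$$
the $j$-th term being attached to the $j$-th family. Regard $A$ as a reduced cycle and put
$$C_{s}:=A+\sum_{j}\ \sum_{\tau^{m_{j}}=s}Z_{j,\tau}.$$
Each inner sum is holomorphic in $\tau$ and invariant under the $m_{j}$-th roots of unity, so it is holomorphic in $s$. Thus $(C_{s})$ is a family with $|C_{0}|=A$.

For a germ $h=\sum h_{l}\tau^{l}$, the derivative of $\sum_{\tau^{m}=s}h(\tau)$ at $s=0$ is $mh_{m}$. So additivity gives
$$\frac{d}{ds}\Phi(C_{s})_{\vert s=0}=D\Phi,\qquad\frac{d}{ds}T(\psi)(C_{s})_{\vert s=0}=D\,T(\psi)=0.$$
By lemma \ref{newton}, the Chow coordinates of $C_{s}$ have zero derivative at $s=0$. By (C1), $\Phi$ is near $C_{0}$ a holomorphic function of these coordinates. So $D\Phi=0$.\fin

\begin{defn}
Let $L$ be the union of the $L^{p-1}(A)$, where $A$ runs over the supports of the cycles of $U$. A class $\delta\in L$ is {\bf geometric} if, for some $A$ with $\delta\in L^{p-1}(A)$, there is an operator $D$ carried by $A$ such that
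\begin{equation}\label{rep}
D\,T(\psi)=\langle\delta,d\psi\rangle\qquad\forall\psi\in H^{n}(A,\Omega^{n}).
\end{equation}
We then put $\Theta(\delta):=D\Phi\in\mathfrak{g}$.
\end{defn}

The relation \eqref{rep} persists when $A$ grows. So the geometric classes form a vector space, and by proposition \ref{kill} the map $\Theta$ is well defined and linear on it.

\parag{Examples}
\begin{enumerate}
\item The tangent class $\delta$ of a family is geometric, with $D=d/ds$. So
\begin{equation}\label{tangent}
\Theta(\delta)=\frac{d}{ds}\Phi(Z_{s})_{\vert s=0}.
\end{equation}
\item A $d$-closed class is geometric, with $D=0$. So
\begin{equation}\label{closed}
d\delta=0\quad\Longrightarrow\quad\Theta(\delta)=0.
\end{equation}
\end{enumerate}

\subsection{Cayley's operator}

We now show that all residue classes are geometric. For $g\in E_{d}^{p}$ and $f\in S_{d}$ put
$$\omega_{g}:=\sum_{j=1}^{p}(-1)^{j-1}g_{j}\,dg_{1}\wedge\dots\wedge\widehat{dg_{j}}\wedge\dots\wedge dg_{p},\qquad\gamma_{g}(f):=\frac{\omega_{g}}{f_{1}\cdots f_{p}}.$$
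The form $\gamma_{g}(f)$ does not depend on the local trivialization of $\mathcal{O}(d)$, and it is regular on $X_{f}$. Let $\partial_{i,j}$ be the constant vector field on $E_{d}^{p}$ which moves $f_{i}$ in the direction $g_{j}$. Cayley's operator is $\Box_{g}:=\det(\partial_{i,j})$.

\begin{lemma}\label{cayley}
We have \ $\displaystyle\Box_{g}\Big(\frac{df_{1}}{f_{1}}\wedge\dots\wedge\frac{df_{p}}{f_{p}}\Big)=(p-1)!\;d\gamma_{g}(f)$.
\end{lemma}

\parag{Proof} Put $\lambda_{i}:=df_{i}/f_{i}$. As $\partial_{i,j}\lambda_{i}=d(g_{j}/f_{i})$, the left side multiplied by $f_{1}\cdots f_{p}$ is
$$\sum_{\sigma\in\mathfrak{S}_{p}}{\rm sgn}(\sigma)\bigwedge_{i=1}^{p}\big(dg_{\sigma(i)}-g_{\sigma(i)}\lambda_{i}\big).$$
The terms containing two factors $\lambda_{i},\lambda_{i'}$ cancel when we exchange $\sigma(i)$ and $\sigma(i')$. The terms containing only $\lambda_{i}$ add up to $-(p-1)!\,\lambda_{i}\wedge\omega_{g}$. The remaining ones give $p!\,dg_{1}\wedge\dots\wedge dg_{p}=(p-1)!\,d\omega_{g}$. The total is $(p-1)!\,f_{1}\cdots f_{p}\,d\gamma_{g}(f)$.\fin

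\medskip
Fix $f\in S_{d}$ and complete it to a basis $f_{1},\dots,f_{p},t_{1},\dots,t_{m}$ of $E_{d}$. Then $X_{f}$ is a closed subvariety of the open set $P_{f}\simeq(\C^{*})^{p-1}\times\C^{m}$ of $\PP(E_{d}^{*})$ where $f_{1}\cdots f_{p}\neq0$. The ring $\C[P_{f}]$ has as a basis the monomials $t^{\beta}f^{-\alpha}$ with $\alpha\in\mathbb{Z}^{p}$, $\beta\in\mathbb{N}^{m}$ and $\sum\alpha_{i}=|\beta|$. Let $I$ be the finite set of $p$-tuples of basis vectors of $E_{d}$.

\begin{lemma}\label{monomials}
The forms $\gamma_{g}(f)$, $g\in I$, generate $\Omega^{p-1}(X_{f})$ over $\C[P_{f}]$. If some $\alpha_{i}$ is negative, the residue class of $t^{\beta}f^{-\alpha}\gamma_{g}(f)$ is zero. Otherwise, a positive integer multiple of this form is a Taylor coefficient of order $|\beta|$, at $a=0$, of the map $a\mapsto\gamma_{g}(f-at)$ defined on $p\times m$ matrices.
\end{lemma}

\parag{Proof} If $g_{1}=f_{1}$, then $\gamma_{g}(f)$ is the product of $d(g_{2}/f_{1})\wedge\dots\wedge d(g_{p}/f_{1})$ by a unit. This gives the first assertion. If $\alpha_{i}<0$, then $f_{i}$ disappears from the denominator and (R1) applies. If $\alpha\in\mathbb{N}^{p}$, write $\beta=\beta^{1}+\dots+\beta^{p}$ with $|\beta^{i}|=\alpha_{i}$, and multiply the expansions
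$$\frac{1}{f_{i}-a_{i}t}=\sum_{\nu\in\mathbb{N}^{m}}\frac{|\nu|!}{\nu!}\,a_{i}^{\nu}\,\frac{t^{\nu}}{f_{i}^{|\nu|+1}}.$$
The coefficient of $\prod_{i}a_{i}^{\beta^{i}}$ is the one we want.\fin

\begin{prop}\label{geometric}
Let $h_{g}(f):=\frac{1}{(p-1)!}\,\Box_{g}\,\Phi(Z(f))$, a holomorphic map $S_{d}\to\mathfrak{g}$. For $f\in S_{d}$, the space $L_{0}(Z(f))$ is spanned by the classes $[Q\gamma_{g}(f)]$, where $g\in E_{d}^{p}$ and $Q$ is a differential operator with constant coefficients on $E_{d}^{p}$. These classes satisfy \eqref{rep} with $A=Z(f)$, and
\begin{equation}\label{theta}
\Theta[Q\gamma_{g}(f)]=Qh_{g}(f).
\end{equation}
\end{prop}

\parag{Proof} The first assertion follows from (R1) and lemma \ref{monomials}. Let $D$ be the operator $\frac{1}{(p-1)!}Q\,\Box_{g}$, attached to the family of complete intersections at the point $f$. By (R2), (R3) and lemma \ref{cayley},
$$D\,T(\psi)=\langle d[Q\gamma_{g}(f)],\psi\rangle=\langle[Q\gamma_{g}(f)],d\psi\rangle.$$
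This is \eqref{rep}, and $D\Phi=Qh_{g}(f)$.\fin

\parag{Remark} For $X=\PP^{1}$ and $Q=1$, the last display is the integral formula for the first derivatives of a trace function, from which the system of [B.19] is derived.

\section{Construction of a closed form}

Taking coordinates in $\mathfrak{g}$, we treat $\Theta$ as a scalar linear form.

\subsection{Along a complete intersection}

In this paragraph $U$ is still arbitrary.

\begin{defn}
Let $Z\subset U$ be a complete intersection. A class $\eta\in H(Z)$ is {\bf adapted} along $Z$ if $\langle\delta,\eta\rangle=\Theta(\delta)$ for all $\delta\in L_{0}(Z)$.
\end{defn}

An adapted class is also adapted along any smaller complete intersection.

\begin{prop}\label{local}
Let $f\in S_{d}$ and $Z:=Z(f)$.
\begin{enumerate}[i)]
\item The map $\HH^{i}(X,\K)\to\HH^{i}(Z,\K)$ is bijective for $i\leq2n$ and injective for $i=2n+1$.
\item Adapted classes exist, and they form a coset of $H(X)$ in $H(Z)$.
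\item If $V\supset Z$ is open and $\eta\in H(V)$ is adapted along $Z$, it is adapted along $Z(f')$ for all $f'\in S_{d}$ near $f$.
\end{enumerate}
\end{prop}

The convergence of the class we look for comes from the next lemma.

\begin{lemma}\label{continuous}
The linear form $\gamma\mapsto\Theta[\gamma]$ extends continuously to the Fr\'echet space of holomorphic $(p-1)$-forms on $X_{f}$. The extension vanishes on the \v{C}ech coboundaries.
\end{lemma}

\parag{Proof} By lemma \ref{monomials}, the number $\Theta[t^{\beta}f^{-\alpha}\gamma_{g}(f)]$ is zero unless $\alpha\in\mathbb{N}^{p}$. In that case, by \eqref{theta}, its modulus is at most that of a Taylor coefficient of order $|\beta|$ of $a\mapsto h_{g}(f-at)$. So it is at most $CR^{|\beta|}$, for constants $C,R$ valid for all $g\in I$.

The number of pairs $(\alpha,\beta)$ with $\alpha\in\mathbb{N}^{p}$ and $|\beta|=k$ grows polynomially with $k$. Apply the Cauchy estimates to Laurent series on the torus $|f_{i}|=1$, $|t_{j}|=2R$. They show that
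$$\ell\big((u_{g})_{g\in I}\big):=\Theta\Big[\sum_{g\in I}u_{g}\gamma_{g}(f)\Big]$$
extends from $\C[P_{f}]^{I}$ to a continuous linear form on $\mathcal{O}^{an}(P_{f})^{I}$.

Choose a presentation $\C[P_{f}]^{r}\to\C[P_{f}]^{I}\to\Omega^{p-1}(X_{f})\to0$. By flatness of analytification and Cartan's theorem B, it remains exact for holomorphic sections. The form $\ell$ vanishes on the image of $\C[P_{f}]^{r}$, hence by density on the image of $\mathcal{O}^{an}(P_{f})^{r}$. So it descends to the holomorphic forms on $X_{f}$, and it is continuous there by the open mapping theorem.

On an affine variety the regular forms are dense in the holomorphic ones. As $\Theta[\gamma]=0$ for the algebraic coboundaries, the last assertion follows.\fin

\parag{Proof of the proposition \ref{local}} Let $W:=X\setminus Z$. We use Serre duality in the following form [L]: if $H^{j+1}(W,\Omega^{q})=0$, then $H^{N-j}_{c}(W,\Omega^{N-q})$ is the space of continuous linear forms on $H^{j}(W,\Omega^{q})$.

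By (R1), it gives $H^{b}_{c}(W,\Omega^{a})=0$ for $b\leq n$. It also shows, by density, that a class $\xi\in H^{n+1}_{c}(W,\Omega^{a})$ is determined by its values $(\gamma,\xi)$ on the regular $(N-a)$-forms $\gamma$ on $X_{f}$. The spectral sequence of $\K$ then gives $\HH^{i}_{c}(W,\K)=0$ for $i\leq2n+1$, and
$$\HH^{2n+2}_{c}(W,\K)=\ker\big(d:H^{n+1}_{c}(W,\Omega^{n+1})\to H^{n+1}_{c}(W,\Omega^{n+2})\big).$$
This proves $i)$, and we get the exact sequence
\begin{equation}\label{seq}
0\to H(X)\to H(Z)\xrightarrow{\ \kappa\ }\HH^{2n+2}_{c}(W,\K)\to\HH^{2n+2}(X,\K).
\end{equation}
We normalize the duality so that $\langle[\gamma],\eta\rangle=(\gamma,\kappa\eta)$.

By lemma \ref{continuous} there is a unique $\xi\in H^{n+1}_{c}(W,\Omega^{n+1})$ with $(\gamma,\xi)=\Theta[\gamma]$ for all regular $\gamma$. For a regular $(p-2)$-form $\gamma'$, \eqref{closed} gives $(\gamma',d\xi)=\pm\Theta[d\gamma']=0$. So $\xi$ lies in $\HH^{2n+2}_{c}(W,\K)$, and the adapted classes are the solutions of $\kappa\eta=\xi$.

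By Hodge theory the last space in \eqref{seq} injects in $H^{2n+2}(X,\C)$. So $ii)$ will follow if $\int\xi\wedge\theta=0$ for every $\theta\in H^{2p-2}(X,\C)$. By (R1), the algebraic hypercohomology $\HH^{2p-2}(W,\Omega^{\leq p-2})$ is zero. Hence the restriction of $\theta$ to $W$, seen in algebraic de Rham cohomology, comes from $\HH^{2p-2}(W,\Omega^{\geq p-1})$. The leading term of such a lift is a $d$-closed class in $H^{p-1}(W,\Omega^{p-1})$, represented by a regular form $\gamma$ on $X_{f}$. In the product of a form in $F^{n+1}$ by a form in $F^{p-1}$, only the leading terms contribute. So, up to a constant factor,
$$\int\xi\wedge\theta=(\gamma,\xi)=\Theta[\gamma].$$
This vanishes by \eqref{closed}, because $d[\gamma]=0$. So $ii)$ is proved.

For $iii)$, take a ball around $f$ in $S_{d}$ on which $Z(f')\subset V$. By (R3) and \eqref{theta}, for each $g$ the holomorphic functions $\langle[\gamma_{g}(f')],\eta\rangle$ and $h_{g}(f')$ have the same Taylor series at $f$. So they agree on the ball, with all their derivatives. We conclude by proposition \ref{geometric} applied at $f'$.\fin

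\subsection{Gluing}

Now $U$ is admissible. Fix a complete intersection $Z_{0}\subset U$ and a class $\eta_{0}$ adapted along it. By proposition \ref{local}, each complete intersection $Z$ with $Z_{0}\subset Z\subset U$ carries exactly one adapted class $\eta_{Z}$ whose restriction to $Z_{0}$ is $\eta_{0}$. These classes are compatible with inclusions.

\begin{prop}\label{glue}
There is a unique $\eta\in H(U)$ whose germ along each such $Z$ is $\eta_{Z}$.
\end{prop}

To prove it we choose a complete intersection through each point of $U$, in a semi-continuous way. Let $B$ be a locally finite polyhedron of finite dimension.
\begin{itemize}
\item A {\bf block} over $B$ is a set $\{(b,x)\ /\ b\in\sigma,\ x\in Z(f_{b})\}$, where $\sigma\subset B$ is compact and $b\mapsto f_{b}$ is a continuous map from $\sigma$ to some $S_{d}$.
\item A {\bf system} is a union $\mathcal{Z}\subset B\times U$ of blocks whose bases $\sigma$ form a locally finite covering of $B$. It is proper over $B$.
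\item A system is {\bf full} if each fibre $\mathcal{Z}_{b}$ is the fibre of one of its blocks. Its fibres are then complete intersections.
\end{itemize}

\begin{lemma}\label{full}
Every system is contained in a full system.
\end{lemma}

\parag{Proof} We first show that, near a point $b_{0}$, a system $\mathcal{Z}$ is contained in a single block. Let $f^{1},\dots,f^{r}$ define the blocks whose base contains $b_{0}$, and extend these maps continuously to a neighbourhood of $b_{0}$. As $U$ is admissible, some complete intersection $Z(h)\subset U$ contains $\mathcal{Z}_{b_{0}}$. By the Nullstellensatz, after replacing the $h_{i}$ by a common power we can write
$$h_{i}=\sum_{l_{1},\dots,l_{r}}c_{i,l}\;f^{1}_{b_{0},l_{1}}\cdots f^{r}_{b_{0},l_{r}}$$
with homogeneous $c_{i,l}$ in $\oplus_{d}E_{d}$. The same formula with $b$ in place of $b_{0}$ defines $h_{b}$. For $b$ near $b_{0}$, $Z(h_{b})$ is a complete intersection in $U$ which contains $\mathcal{Z}_{b}$.

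Now we use induction on $\dim B$. Subdivide $B$ so that over each maximal closed simplex, $\mathcal{Z}$ lies in one block with this simplex as base. Let $\mathcal{Z}'$ be the union of these blocks. Let $B'$ be the skeleton of dimension $\dim B-1$. Over a point outside $B'$ only one block occurs. Over $B'$, the system $\mathcal{Z}'$ lies in a full system $\mathcal{Z}''$, by induction. Then $\mathcal{Z}'\cup\mathcal{Z}''$ is full.\fin

\parag{Proof of the proposition \ref{glue}} Triangulate $U$ and take $B=U$. Let $\mathcal{Z}$ be a full system containing $U\times Z_{0}$. Write again $\K$ for the topological inverse image $pr_{2}^{-1}\K$, and put
$$\mathcal{M}:=R\,pr_{1*}(\K_{\vert\mathcal{Z}}),\qquad\mathcal{M}_{0}:=R\,pr_{1*}(\K_{\vert U\times Z_{0}}),\qquad m:=2n+1.$$
By proper base change, the stalk of $\mathcal{H}^{i}\mathcal{M}$ at $b$ is $\HH^{i}(\mathcal{Z}_{b},\K)$. By proposition \ref{local} $i)$, the restriction $\tau_{<m}\mathcal{M}\to\tau_{<m}\mathcal{M}_{0}$ is an isomorphism.

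We claim that the germs $\eta_{\mathcal{Z}_{b}}$ form a section of $\mathcal{H}^{m}\mathcal{M}$. Extend $\eta_{\mathcal{Z}_{b}}$ to a class $\eta'$ on a neighbourhood of $\mathcal{Z}_{b}$. For $b'$ near $b$ we have $\mathcal{Z}_{b'}=Z(f_{b'})$, where $f$ defines one of the finitely many blocks whose base contains $b$. The class $\eta'$ is adapted along $Z(f_{b})\subset\mathcal{Z}_{b}$, hence along $Z(f_{b'})$ by proposition \ref{local} $iii)$. It restricts to $\eta_{0}$, so it induces $\eta_{\mathcal{Z}_{b'}}$. This proves the claim.

Compare the exact sequence
$$0\to\HH^{m}(U,\tau_{<m}\mathcal{M})\to\HH^{m}(\mathcal{Z},\K)\to\Gamma(U,\mathcal{H}^{m}\mathcal{M})\to\HH^{m+1}(U,\tau_{<m}\mathcal{M})$$
with the one for $\mathcal{M}_{0}$. The outer terms agree, so the middle square is cartesian. Hence there is a {\bf unique} class $\eta_{\mathcal{Z}}\in\HH^{m}(\mathcal{Z},\K)$ which induces $\eta_{\mathcal{Z}_{b}}$ on each fibre and $pr_{2}^{*}\eta_{0}$ on $U\times Z_{0}$. By uniqueness these classes are compatible with inclusions of full systems, and $\eta_{U\times Z}=pr_{2}^{*}\eta_{Z}$.

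There is a system containing the diagonal of $U\times U$. Indeed, let $f\in S_{d}$ vanish at $b_{0}$ and let $e\in E_{d}$ satisfy $e(b_{0})\neq0$. Then $f_{b}:=f-(f/e)(b)\,e$ vanishes at $b$, and lies in $S_{d}$ for $b$ near $b_{0}$. By lemma \ref{full} we may thus assume that $\mathcal{Z}$ contains the diagonal. Let $\eta\in H(U)$ be the restriction of $\eta_{\mathcal{Z}}$ to the diagonal.

Given $Z\supset Z_{0}$, choose a full system $\mathcal{Z}'$ containing $\mathcal{Z}$ and $U\times Z$. Restricting $\eta_{\mathcal{Z}'}$ to the diagonal of $Z$ in two ways gives $\eta_{\vert Z}=\eta_{Z}$. Finally, if $\tilde\eta\in H(U)$ has the same germs, then $pr_{2}^{*}\tilde\eta=\eta_{\mathcal{Z}}$ by uniqueness. Restricting to the diagonal gives $\tilde\eta=\eta$.\fin

\section{The solution}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $U$ be an admissible open set in a complex projective manifold $X$, and let $G$ be a commutative complex Lie group. Every additive holomorphic map $\Phi:\Cy(U)\to G$ is an abelian integral of a class $\eta\in\HH^{2n+1}(U,\Omega^{\geq n+1})\otimes\mathfrak{g}$. Two such classes differ by the restriction of a class in $F^{n+1}H^{2n+1}(X,\C)\otimes\mathfrak{g}$.
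\end{thm}

\parag{Proof} We work with one coordinate of $\mathfrak{g}$. Let $\eta$ be given by proposition \ref{glue}, and consider the linear form $\delta\mapsto\Theta(\delta)-\langle\delta,\eta\rangle$ on the geometric classes.

Let $\delta\in L$ have zero image in $H^{p}(X,\Omega^{p-1})$. As $U$ is admissible, $\delta$ belongs to $L_{0}(Z)$ for a complete intersection $Z$ with $Z_{0}\subset Z\subset U$. So our linear form vanishes on $\delta$. It therefore factors through a subspace of $H^{p}(X,\Omega^{p-1})$. By Serre duality it is the pairing with a harmonic $(n+1,n)$-form on $X$. This form is closed, and we add it to $\eta$.

Now $\Theta(\delta)=\langle\delta,\eta\rangle$ for all geometric classes, and in particular for all tangent classes. By \eqref{tangent} and (R4), this says that $d\Phi=T(\eta)$ on every family.

For the uniqueness, let $\Phi$ be an abelian integral of some $\eta$, and let $Z\subset U$ be a complete intersection. Near $Z$, lemma \ref{easy} gives $\psi$ with $d\psi=\eta^{n+1,n}$ and $d\Phi=dT(\psi)$. For $\delta\in L_{0}(Z)$, take $D$ as in proposition \ref{geometric}. Then
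$$\langle\delta,\eta\rangle=D\,T(\psi)=D\Phi=\Theta(\delta).$$
So $\eta$ is adapted along every complete intersection. Given two such classes, we may change one by an element of $H(X)$ so that their germs along $Z_{0}$ agree. They are then equal by proposition \ref{glue}.\fin

\subsection{The universal property of the Abel--Jacobi map}

Let $Z_{alg}$ be the group of $n$-cycles of $X$ with integer coefficients which are algebraically equivalent to zero. It is generated by the differences $Z_{s}-Z_{s_{0}}$ in families over connected smooth projective curves.

\begin{defn}
A homomorphism $\phi$ from $Z_{alg}$ to an abelian variety is {\bf Chow regular} if, for each cycle $Z_{0}$, the map $Z\mapsto\phi(Z-Z_{0})$ is a morphism on the connected component of $Z_{0}$ in the Chow variety.
\end{defn}

The Abel--Jacobi map $AJ$ sends $Z_{alg}$ onto an abelian variety $J_{a}$, whose Lie algebra is a subspace of $H(X)^{*}$. On a family, the differential of $AJ(Z_{s}-Z_{s_{0}})$ is $\eta\mapsto T(\eta)$. We use two known results.
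\begin{itemize}
\item There is an isogeny $J_{W}\to J_{a}$ and a surjective lift $w:Z_{alg}\to J_{W}$ of $AJ$, which induces a morphism on every algebraic family with smooth base ([W], [S]). Here $J_{W}$ is the Jacobian of the coniveau subgroup $N^{p-1}H^{2p-1}(X,\mathbb{Z})$.
\item The map $w$ has no lift along a non trivial isogeny [A-C-V].
\end{itemize}

\begin{thm}\label{universal}
For every complex projective manifold and every codimension $p$, Walker's map $w$ is Chow regular. Every Chow regular homomorphism $\phi:Z_{alg}\to G$ is equal to $u\circ w$ for a unique morphism of abelian varieties $u:J_{W}\to G$.
\end{thm}

\parag{Proof} The map $Z\mapsto w(Z-Z_{0})$ is continuous, because it is a morphism on a resolution of the Chow variety. Its image in $J_{a}$ is locally given by trace functions (lemma \ref{easy}), so it is holomorphic by (C2). As the isogeny is \'etale, $w$ is Chow regular.

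Let $\phi$ be Chow regular. The group $G$ is divisible, so $\phi$ extends to a homomorphism on the group of all $n$-cycles. On each connected component of $\Cy(X)$, this extension differs by a constant from $\phi(Z-Z_{0})$. So it is an additive holomorphic map $\Cy(X)\to G$. Theorem \ref{main} gives a class in $H(X)\otimes\mathfrak{g}$. In other words, there is a linear map $\lambda:H(X)^{*}\to\mathfrak{g}$ with $d\phi=\lambda\circ dw$ on every family.

A family over a smooth projective curve $S$ gives, through $(w,\phi)$, a morphism from the Jacobian of $S$ to $J_{W}\times G$. The Lie algebra of its image lies in the graph of $\lambda$. The sum $J'$ of all these images is an abelian subvariety, equal to $(w,\phi)(Z_{alg})$, and its Lie algebra also lies in the graph of $\lambda$. So the projection $J'\to J_{W}$ is an isogeny.

The map $(w,\phi)$ is constant on rational families, so it respects rational equivalence, and it lifts $w$ along this isogeny. The isogeny is therefore an isomorphism, and $J'$ is the graph of the required $u$. The uniqueness holds because $w$ is surjective.\fin

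\parag{Remark} A regular homomorphism in the sense of [M] is only asked to be a morphism on smooth parameter spaces. Theorem \ref{universal} says that it factors through $w$ if and only if it descends to a morphism on the Chow varieties themselves.

\subsection{The image of the Andreotti--Norguet transform}

\begin{thm}\label{aeppli}
Let $Y\subset X$ be algebraic of codimension $>n$ and let $U:=X\setminus Y$. A holomorphic function on $\Cy(U)$ is additive if and only if it is the sum of an additive locally constant function and of a function $Z\mapsto\int_{Z}\psi$, where $\psi$ is a smooth $(n,n)$-form on $U$ with $\partial\bar\partial\psi=0$.
\end{thm}

\parag{Proof} Such a sum is clearly additive. Let $\Phi$ be additive and holomorphic, and let $\eta$ be given by theorem \ref{main}.

We first show that the de Rham class of $\eta$ comes from $X$. Its image in $H^{2n+2}_{Y}(X,\C)$ is $\sum r_{j}[Y_{j}]$, where the $Y_{j}$ are the components of $Y$ of dimension $p-1$. Choose $y\in Y_{j}$ on no other component of $Y$. For a general $f\in E_{1}^{p}$ vanishing at $y$, the complete intersection $Z(f)$ meets $Y$ only at $y$. For a general $g$, the cycle $Z_{s}:=Z(f+sg)$ avoids $Y$ when $0<|s|\leq\varepsilon$. The holomorphic chain swept out for $|s|\leq\varepsilon$ meets $Y_{j}$ with some multiplicity $\mu>0$, and it meets no other component. So
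$$\pm\mu\,r_{j}=\int_{|s|=\varepsilon}T(\eta)=\int_{|s|=\varepsilon}d\Phi=0.$$

Thus $\eta=\theta+d\varphi$ on $U$, where $\theta$ is a harmonic form on $X$. Put $\psi:=\varphi^{n,n}$. In type $(n,n+1)$ we have $0=\theta^{n,n+1}+\bar\partial\psi+\partial\varphi^{n-1,n+1}$, so $\partial\bar\partial\psi=0$.

Consider a family over a connected smooth projective curve $S$ whose general member lies in $U$. Then $T(\theta)$ is the sum of a holomorphic and an anti-holomorphic form on $S$. Outside a finite set it equals $d(\Phi-T(\psi))$. So its periods vanish, and it is zero. Any two points of an irreducible component of the quasi-projective variety $\Cy(U)$ lie on an irreducible curve. Hence $\Phi-T(\psi)$ is locally constant.\fin

\begin{cor}\label{range}
Let $Y\subset\PP^{N}$ be of codimension $n+1$ and defined by $n+1$ equations, for instance a linear subspace. Let $U:=\PP^{N}\setminus Y$. Then the image of
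$$T:H^{n}(U,\Omega^{n})\longrightarrow\mathcal{O}(\Cy(U))$$
is exactly the space of additive holomorphic functions.
\end{cor}

\parag{Proof} As $H^{2n+1}(\PP^{N},\C)=0$, the previous proof shows that $\eta$ is exact. The set $U$ is covered by $n+1$ affine sets. So lemma \ref{easy} gives $\psi\in H^{n}(U,\Omega^{n})$ with $\Phi-T(\psi)$ locally constant.

Fix an $n$-plane $\Pi\subset U$, and let $Z$ be a cycle of $U$ of degree $k$. The matrices $M$ which define a map from $|Z|$ to $U$ form a Zariski open set, hence a connected one. The cycle $M_{*}Z$ is continuous in $M$, since its Chow form is $R_{Z}(u_{0}\circ M,\dots,u_{n}\circ M)$. For a general projection $M$ onto $\Pi$ we get $M_{*}Z=k\Pi$. So an additive locally constant function is a multiple of the degree, which is the trace of the $n$-th power of the Fubini--Study form.\fin

\section{Complements}

\subsection{The tube around a linear space}

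Write the coordinates of $\PP^{N}$ as $(t,y)\in\C^{n+1}\times\C^{p}$, with the hermitian norms.

\begin{prop}\label{tube}
For $U=\{\Vert y\Vert<\Vert t\Vert\}\subset\PP^{N}$, the image of $T$ is again the space of additive holomorphic functions on $\Cy(U)$.
\end{prop}

\parag{Proof} We do not need to know whether $U$ is admissible. Let $\Phi$ be additive and holomorphic. Let $B$ be the set of matrices $a$ of operator norm $<1$, and let $\Pi_{a}:=\{y=at\}\subset U$. We have $\HH^{i}(\PP^{N},\K)=0$ for $i\leq2n+1$. So by proposition \ref{local}, $\HH^{i}(\Pi_{a},\K)=0$ for $i\leq2n$, and $\Pi_{a}$ carries exactly one adapted class.

As in the proof of proposition \ref{glue}, these classes come from one class on $\mathcal{Z}:=\{(a,x)\ /\ x\in\Pi_{a}\}\subset B\times U$. The projection $\mathcal{Z}\to U$ is a surjective submersion with convex fibres. By [Bu] it induces isomorphisms on the cohomology of the sheaves $\Omega^{a}$, hence on that of $\K$. So we get $\eta\in H(U)$ adapted along $\Pi_{0}$.

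Apply theorem \ref{main} on an admissible neighbourhood of $\Pi_{0}$. It gives a class which is also adapted along $\Pi_{0}$, so which has the same germ as $\eta$. Thus $d\Phi=T(\eta)$ on the families contained in some neighbourhood of $\Pi_{0}$.

The set $U$ retracts on $\Pi_{0}$. It is $n$-complete, because the exhaustion function $-\log(1-\Vert y\Vert^{2}/\Vert t\Vert^{2})$ is strictly plurisubharmonic on the fibres of $U\to\PP^{n}$. So lemma \ref{easy} gives $\psi$ on $U$ with $T(\eta)=dT(\psi)$.

Let $Z$ be a cycle of degree $k$, and let $Z_{s}$ be its image under $(t,y)\mapsto(t,sy)$. Then $(\Phi-T(\psi))(Z_{s})$ is holomorphic near $|s|\leq1$ and constant near $s=0$. So it is constant, equal to its value at $Z_{0}=k\Pi_{0}$. Hence $\Phi-T(\psi)$ is a multiple of the degree.\fin

\subsection{Some hypothesis on $U$ is necessary}

Let $Q$ be a very general quintic threefold. By Griffiths [G] it has a homologically trivial $1$-cycle $\zeta$ with no non zero multiple algebraically equivalent to zero. Choose a homomorphism $\mu$ from the $1$-cycles of $Q$ modulo algebraic equivalence to $\C$, with $\mu(\zeta)\neq0$. Take $n=1$ and $U:=Q\times\C\subset Q\times\PP^{1}$, and define the additive function
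$$\Phi\Big(\sum_{i}C_{i}\times\{z_{i}\}\Big):=\sum_{i}\mu(C_{i})\,z_{i}.$$

This function is holomorphic. Let $A\subset Q$ be the projection of the support of a cycle $Z_{0}$. The values of $\mu$ on the components of $A$ define a class in $H^{2}(A,\C)$. By (C3) and the argument of lemma \ref{easy}, it is represented near $A$ by a closed form in $F^{1}$, whose $(1,1)$-part $\theta$ is $\bar\partial$-closed. Let $C\times\{z\}$ be a component of a cycle close to $Z_{0}$. Then $C$ is close to a cycle supported on $A$. So it is algebraically equivalent to this cycle, and homologous to it near $A$. Hence $\Phi=T(z\theta)$ near $Z_{0}$.

But $\Phi$ is not an abelian integral on $U$. For $\eta\in H(U)$, the contraction of $\eta^{2,1}$ with $\partial/\partial z$ induces a class in $H^{1}(Q,\Omega^{1})$ on each $Q\times\{z\}$. Its integral on $\zeta$ is zero, whereas $\frac{d}{dz}\Phi(\zeta\times\{z\})=\mu(\zeta)\neq0$.

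\section{References}

\begin{itemize}
\item {[A-C-V]} Achter, J., Casalaina-Martin, S. and Vial, C. {\it The Walker Abel--Jacobi map descends}, Math. Z. 300 (2022), arXiv:2101.07506.
\item {[A-G]} Andreotti, A. and Grauert, H. {\it Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}, Bull. Soc. Math. France 90 (1962).
\item {[A-N.67]} Andreotti, A. and Norguet, F. {\it La convexit\'e holomorphe dans l'espace analytique des cycles d'une vari\'et\'e alg\'ebrique}, Ann. Sc. Norm. Sup. Pisa 21 (1967).
\item {[A-N.71]} Andreotti, A. and Norguet, F. {\it Cycles of algebraic manifolds and $\partial\bar\partial$-cohomology}, Ann. Sc. Norm. Sup. Pisa 25 (1971).
\item {[An]} Ang\'eniol, B. {\it Familles de cycles alg\'ebriques -- sch\'ema de Chow}, Lecture Notes in Math. 896 (1981).
\item {[B.74]} Barlet, D. {\it Espace des cycles et $d'd''$-cohomologie de $\PP_{n}-\PP_{k}$}, in Lecture Notes in Math. 409 (1974).
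\item {[B.75]} Barlet, D. {\it Espace analytique r\'eduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie}, in Lecture Notes in Math. 482 (1975).
\item {[B.80a]} Barlet, D. {\it Familles analytiques de cycles et classes fondamentales relatives}, in Lecture Notes in Math. 807 (1980).
\item {[B.80b]} Barlet, D. {\it Convexit\'e au voisinage d'un cycle}, in Lecture Notes in Math. 807 (1980).
\item {[B.19]} Barlet, D. {\it On symmetric partial differential operators}, arXiv:1911.09347.
\item {[B-V]} Barlet, D. and Varouchas, J. {\it Fonctions holomorphes sur l'espace des cycles}, Bull. Soc. Math. France 117 (1989).
\item {[Bu]} Buchdahl, N. {\it On the relative de Rham sequence}, Proc. Amer. Math. Soc. 87 (1983).
\item {[B-S-O]} Bure\v{s}, J., Sou\v{c}ek, V. and Ofman, S. {\it Integral transforms for divisors in $\PP_{n}(\C)$ and solutions of systems of PDE's}, Czechoslovak Math. J. 50 (2000).
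\item {[F]} Frot, J.-L. {\it Correspondance d'Andreotti--Norguet et $\mathcal{D}$-modules}, Publ. RIMS 35 (1999).
\item {[G-H]} Gindikin, S. and Henkin, G. {\it Integral geometry for $\bar\partial$-cohomology in $q$-linear concave domains in $\C\PP^{n}$}, Funct. Anal. Appl. 12 (1978).
\item {[G-G]} Green, M. and Griffiths, P. {\it On the tangent space to the space of algebraic cycles on a smooth algebraic variety}, Annals of Math. Studies 157 (2005).
\item {[G]} Griffiths, P. {\it On the periods of certain rational integrals II}, Ann. of Math. 90 (1969).
\item {[H-P]} Henkin, G. and Polyakov, P. {\it Residual $\bar\partial$-cohomology and the complex Radon transform on subvarieties of $\C\PP^{n}$}, arXiv:1012.4438.
\item {[H]} Hu, W. {\it Topology of rational equivalence closures and Lawson homology}, arXiv:2610.36913.
\item {[L]} Laufer, H. {\it On Serre duality and envelopes of holomorphy}, Trans. Amer. Math. Soc. 128 (1967).
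\item {[M]} Murre, J. {\it Applications of algebraic $K$-theory to the theory of algebraic cycles}, in Lecture Notes in Math. 1124 (1985).
\item {[O]} Ofman, S. {\it $d'd''$ et $d''$-cohomologies d'une vari\'et\'e compacte priv\'ee d'un point. Application \`a l'int\'egration sur les cycles}, Bull. Soc. Math. France 113 (1985).
\item {[O-S]} Ottem, J. C. and Suzuki, F. {\it A pencil of Enriques surfaces with non-algebraic integral Hodge classes}, Math. Ann. 377 (2020).
\item {[S]} Suzuki, F. {\it Factorization of the Abel--Jacobi maps}, \'Epijournal G\'eom. Alg\'ebrique 5 (2021), arXiv:2012.04802.
\item {[W]} Walker, M. {\it The morphic Abel--Jacobi map}, Compositio Math. 143 (2007).
\end{itemize}

\end{document}
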